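\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-1}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\newcommand{\E}{\mathbb{E}}
\begin{document}

\title{Approaching the ultimate rate-distance limit of continuous variable\\
quantum key distribution with coherent states}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study how far continuous variable quantum key distribution can reach with
coherent states and a noisy heterodyne receiver. The usual key rate vanishes at
a finite distance for any nonzero excess noise, even when Bob's noise is
calibrated. We give a classical post-processing that removes this limit. For
every excess noise below $3/2$ shot-noise units, its rate is proportional to
the transmission at all distances, with composable security against general
attacks. No protocol tolerates 2 units, so the distance limit due to
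uncalibrated receiver noise is located to within about 6 km of fiber. For finite
data, we prove that every protocol with homodyne or heterodyne detection needs a
number of pulses that grows as the inverse square of the transmission. Our
protocol meets this bound up to a logarithmic factor.
\end{abstract}

\maketitle

\textit{Introduction.}---With quantum key distribution (QKD), two users, Alice
and Bob, produce a key that quantum mechanics protects from an eavesdropper,
Eve. Continuous variable (CV) protocols use Gaussian-modulated coherent states
and homodyne \cite{GG02} or heterodyne \cite{Weedbrook} receivers, which are
ordinary telecom hardware. Their weak point is distance.

Wang \textit{et al.} \cite{Wang} traced the short range to the noise
$\varepsilon_b$ that arises in Bob's station. Referred to the channel input,
the total excess noise is
\begin{equation}
\varepsilon_r=\varepsilon_p+\varepsilon_b/(\eta T),
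\label{eq:real}
\end{equation}
where $T$ is the transmission, $\eta$ is the detection efficiency, and the
``pure'' excess noise $\varepsilon_p$ comes from Alice and the fiber. For their
parameters the key vanishes near 100 km. They proposed to calibrate
$\varepsilon_b$ and attribute only $\varepsilon_p$ to Eve, and found that
$10^{12}$ samples then reach nearly 200 km. These limits belong to one rate
formula, and need not be limits of the hardware.

Here we change only the classical post-processing. We show that an excess noise
up to $3/2$ can be tolerated at any loss, with a rate linear in $T$. This
scaling is optimal \cite{PLOB}, and an excess noise of 2 already allows an
intercept-resend attack \cite{Namiki}. We use the result to bound the realistic
limit from both sides, and then do the same for the finite-size limit.

\textit{Rate-distance limits of existing protocols.}---Let $\CN(z,V)$ be the
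circular complex Gaussian law with mean $z$ and variance $V$. Alice sends
$\ket{x}$ with $x\sim\CN(0,\mu)$. The honest channel has excess noise
$\varepsilon$, so it adds $\bar n=T\varepsilon/2$ photons. An ideal heterodyne
detector would give $y_0\sim\CN(\sqrt T x,1+\bar n)$. Bob's detector gives
$y=\sqrt\eta\,y_0+\CN(0,1-\eta+\upsilon)$, where $\upsilon$ contains all
calibrated noise. Eve has no access to this last noise term. We assume
$T\le1/2$ and $0<\varepsilon<2$, and write
\begin{equation}
g=\eta T/(1+\upsilon).
\end{equation}

The channel is a pure loss of transmission $T/(1+\bar n)$ followed by a
quantum-limited amplifier of gain $1+\bar n$, and Eve holds both environments.
Put $a=1-T/(1+\bar n)$ and $b=\bar n/(1+\bar n)$. The amplifier rescales a
coherent input and applies $\exp(\sqrt b\,\hat a_B^\dagger\hat a_E^\dagger)$.
Projecting Bob's mode on $\ket{y_0}$ therefore leaves Eve with the coherent
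states
\begin{equation}
\ket{X}\ket{Y^*},\qquad X=\sqrt a\,x,\quad Y=\sqrt b\,y_0 .
\label{eq:eve}
\end{equation}
The variance of $Y$ is $V_Y=bW$, where $W=1+\bar n+T\mu$. Let $\hat y$ be $y$
scaled to unit variance. Then $Y=r\hat y+\zeta$, with
$\zeta\sim\CN(0,V_Y-r^2)$ independent of $\hat y$ and
\begin{equation}
r^2=\frac{b\eta W^2}{\eta W+1-\eta+\upsilon}
\ge\frac{b\eta W}{1+\upsilon}\ge\frac{g\varepsilon}{2}.
\label{eq:r}
\end{equation}

Calibration alone does not remove the distance limit. To see this, consider the
usual rate $K_0=I(x:y)-\chi(y:E)$, with perfect reconciliation and any $\mu$.
Let Eve heterodyne her first mode, with result $w$. Since $w$ depends only on
$x$, data processing gives $K_0\le I(x:y|w)-\chi(y:E_2|w)$, where $E_2$ is her
second mode. Conditioning on $w$ replaces $\mu$ by $\mu/(1+a\mu)\le2$. The
first term is then at most $2g\log_2e$, and $V_Y\le\varepsilon T$. The second
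term is the entropy difference of thermal states with $V_Y$ and $V_Y-r^2$
photons. By concavity it is at least $r^2\log_2(1+1/V_Y)$. Hence
\begin{equation}
K_0\le g\Big[2\log_2e-\frac{\varepsilon}{2}\log_2\frac{1}{\varepsilon T}\Big],
\label{eq:standard}
\end{equation}
which is negative at small $T$ for every $\varepsilon>0$.

This loss of noise tolerance is known for Gaussian protocols \cite{Lasota},
whose best thresholds are studied in Refs.~\cite{Pirandola,Ortolano}. A
noiseless amplifier extends the range \cite{Blandino}, and post-selection can
emulate it \cite{Virtual}. However, a gain of order $1/T$ uses outcomes with
$|y|^2\sim1/T$, whose probability is exponentially small in $1/T$. Mele
\textit{et al.} \cite{Mele} showed that every $\varepsilon<2$ is tolerable by
entanglement distillation, which needs non-Gaussian operations and quantum
memories.

The closest earlier work is that of Navascu\'es \textit{et al.}
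\cite{Navascues}, who applied advantage distillation \cite{Maurer} to a known
Gaussian state. (A block scheme for long-distance CV QKD is proposed in
Ref.~\cite{Ray}.) When Eve has a quantum memory, their method needs the odds of
a bit error to be smaller than the squared overlap of her two pure states. At
high loss this criterion allows $\varepsilon<1$ for squeezed states with
homodyne detection, and $\varepsilon<1/2$ in our setting.

For Bell-diagonal qubits, the same criterion was recently proved to be the
exact limit of classical post-processing \cite{Qubit}. In particular, the
six-state protocol tolerates error rates only up to $(5-\sqrt5)/10$. Ideal
dual-rail single photons on our channel have error rate
$\varepsilon/(2+2\varepsilon)$ as $T\to0$, so this means
$\varepsilon<\sqrt5-1\approx1.24$. Our threshold $3/2$ exceeds all of these
prepare-and-measure thresholds.

\textit{Improvement in the limit due to post-processing.}---The joint density of
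$X$ and $Y$ is the exponential of a quadratic form with cross term
$2c\,\mathrm{Re}(XY^*)$, where
\begin{equation}
c^2=\frac{T}{\bar n(1+\bar n-T)}
=\frac{2}{\varepsilon(1-T+T\varepsilon/2)}\ge\frac{2}{\varepsilon}.
\label{eq:c}
\end{equation}
From now on Alice sets $1/\mu=ca-T/(1+\bar n)$, which is positive for $T<1$.
The coefficient of $|X|^2$ is then $-c$, so
\begin{equation}
X=Y+\CN(0,1/c),
\label{eq:link}
\end{equation}
with noise independent of $Y$ and $y$. At fixed $\varepsilon$, both $c$ and
$\mu$ are continuous and positive on $0\le T\le1/2$.

Equations (\ref{eq:eve}) and (\ref{eq:link}) describe a link from Bob to Alice
that does not degrade with distance. Only its input $Y$ becomes small. We first
suppose that Bob can choose $Y$ freely, and then show how he can simulate this.

In the \emph{ideal link}, Bob draws a uniform $t=\pm1$ and
$Y\sim\CN(tD,1/\lambda)$, where $D,\lambda>0$. Alice outputs each $s=\pm1$ with
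probability $\frac12e^{-\lambda|X-sD|^2}$, and otherwise publicly discards the
round. Bob's raw symbol $Z$ is $t$ if the round is kept and 0 if not. Let $p_B$
be the probability that the round is kept and $s\ne t$. Let $p_E$ be the least
probability with which Eve guesses $Z$ wrongly.

We take $\lambda$ small, so that the undisclosed fluctuations make Eve's state
highly mixed. This is in the spirit of noisy preprocessing \cite{Noisy}. As in
Refs.~\cite{Chernoff}, we compare the bit error exponent with a quantum
Chernoff exponent.

\textbf{Lemma 1.} \emph{Let $p_0=c/(2\lambda+4c)$, $V_q=1+2/\lambda$,
$V_p=1+2/(\lambda+2c)$, and $\nu=\sqrt{V_qV_p}$. In the ideal link,}
\begin{gather}
p_B=p_0e^{-\kappa_BD^2},\quad
p_E\ge p_*:=\frac{p_0e^{-\kappa_ED^2}}{24\sqrt{1+16D^2}},
\label{eq:probs}\\
\kappa_B=\frac{4c\lambda}{\lambda+2c},\quad
\kappa_E=\frac{8}{V_q\big(1+\sqrt{1-\nu^{-2}}\big)}.
\end{gather}

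\emph{Proof.} Put $U_\pm=(X\pm Y)/\sqrt2$. The density of $(s,t,X,Y)$ is
$c\lambda e^{-Q}/(4\pi^2)$, with
\begin{equation*}
Q=\lambda\big|U_+-\tfrac{s+t}{\sqrt2}D\big|^2
+\lambda\big|U_--\tfrac{s-t}{\sqrt2}D\big|^2+2c|U_-|^2 .
\end{equation*}
Integration gives probability $p_0$ for $s=t$ and $p_0e^{-\kappa_BD^2}$ for
$s=-t$.

Now tell Eve whether $s=t$, and count her errors only when it holds. Then
$U_+\sim\CN(\sqrt2tD,1/\lambda)$ and $U_-\sim\CN(0,1/(\lambda+2c))$ are
independent. A balanced beam splitter turns her amplitudes $(X,Y^*)$ into
$\mathrm{Re}\,U_++i\,\mathrm{Im}\,U_-$ and
$\mathrm{Re}\,U_-+i\,\mathrm{Im}\,U_+$. The second is independent of $t$ and of
the first. The first mode is in a Gaussian state with quadrature variances $V_q$
and $V_p$ in shot-noise units. Squeezing makes it a thermal state of variance
$\nu$, displaced by $tz/2$, where $z^2=8D^2\nu/V_q$.

Consider two equiprobable states with eigenvalues $p_i,p'_j$ and eigenvectors
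$\ket{i},\ket{j'}$. The error in distinguishing them is at least
$\frac14\sum_{ij}\min(p_i,p'_j)|\langle i|j'\rangle|^2$ \cite{NS}. Here the
eigenvectors are displaced Fock states, and we keep only the terms $i=j$. With
$q=(\nu-1)/(\nu+1)$, the Hardy-Hille formula for Laguerre polynomials gives
\begin{equation*}
\sum_j(1-q)q^je^{-z^2}L_j(z^2)^2=e^{-\nu z^2}I_0\big(z^2\sqrt{\nu^2-1}\big).
\end{equation*}
Restricting $I_0(w)=\pi^{-1}\int_0^\pi e^{w\cos\phi}d\phi$ to
$\phi\le(1+w)^{-1/2}$ shows that $I_0(w)\ge e^w/(6\sqrt{1+w})$. Finally,
$z^2(\nu-\sqrt{\nu^2-1})=\kappa_ED^2$ and $\nu z^2=8D^2V_p\le16D^2$. $\square$

A sharp filter, $\lambda\to\infty$, has $\kappa_B=4c$ and $\kappa_E=8$. Then
$\kappa_B>\kappa_E$ is the pure-state criterion $c>2$, or $\varepsilon<1/2$ at
high loss. For a wide filter,
\begin{align*}
\kappa_B&=2\lambda-\lambda^2/c+O(\lambda^3),\\
\kappa_E&=2\lambda-\lambda^2+\frac{c\lambda^2}{4(c+1)}+O(\lambda^3),
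\end{align*}
and therefore
\begin{equation}
\kappa_B-\kappa_E=\frac{3c^2-4}{4c(c+1)}\,\lambda^2+O(\lambda^3).
\label{eq:gap}
\end{equation}
By Eq.~(\ref{eq:c}), the leading term is positive whenever $\varepsilon<3/2$.
For example, $c^2=3/2$ and $\lambda=1/2$ give $\kappa_B\approx0.830$ and
$\kappa_E\approx0.825$.

Bob obtains a large $Y$ by choosing, after his measurement, a collective mode
of $m$ pulses in which his outcome is large. This develops the idea of
multidimensional reconciliation \cite{Multi}. Let $\hat y$, $X$, $Y$, and
$\zeta$ now be vectors in $\mathbb C^m$, and put $R=r\sqrt m$. Assume
$\lambda V_Y<1$. In the \emph{block step}, Bob privately draws $t$, a number
$\Gamma\sim\CN(tD,1/\lambda-V_Y+r^2)$, and a standard complex Gaussian vector
$v$. He sets $\gamma=\Gamma/\max(R,|\Gamma|)$ and
$\gamma'=\sqrt{1-|\gamma|^2}$, and publishes
\begin{equation}
u=\gamma^*\hat y+\gamma'v,\qquad u'=\gamma'\hat y-\gamma v.
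\label{eq:mix}
\end{equation}
Alice computes $X_*=\hat u^\dagger(X-ru')$, where $\hat u=u/|u|$. She applies
the filter of the ideal link to $X_*$.

\textbf{Lemma 2.} \emph{On the honest channel, with Eve holding its environment
and $(u,u')$, the probabilities $p_B$ and $p_E$ of the block step differ from
those of the ideal link by at most $C_0/R$. The constant $C_0$ depends only on
$\varepsilon$, $\lambda$, and $D$.}

\emph{Proof.} The map (\ref{eq:mix}) is unitary for each $\gamma$. Thus $u$ and
$u'$ are independent standard Gaussian vectors, independent of
$(t,\Gamma,\zeta)$, and $Y=r\gamma u+r\gamma'u'+\zeta$.

First replace $Y$ by $Y^\circ=\Gamma\hat u+ru'+\zeta$ in Eqs.~(\ref{eq:eve})
and (\ref{eq:link}). Eve can undo the known displacements due to $ru'$. The
remaining component of $Y^\circ$ along $\hat u$ has law $\CN(tD,1/\lambda)$,
and $X_*$ equals it plus $\CN(0,1/c)$. The orthogonal components and $(u,u')$
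are independent of these variables and of $t$. This is exactly the ideal link.

The difference $\Delta=Y-Y^\circ$ is
\begin{equation*}
\Gamma\Big(\frac{|u|}{\sqrt m}-1\Big)\hat u
+\frac{(R\gamma-\Gamma)u+R(\gamma'-1)u'}{\sqrt m}.
\end{equation*}
We have $\E(|u|/\sqrt m-1)^2\le\E(|u|^2/m-1)^2=1/m$. Treating $|\Gamma|\le R$
and $|\Gamma|>R$ separately gives
$|R\gamma-\Gamma|^2+R^2(1-\gamma')^2\le|\Gamma|^4/R^2$. Hence
\begin{equation*}
\sqrt{\E|\Delta|^2}\le\Big(r\sqrt{\E|\Gamma|^2}+\sqrt{\E|\Gamma|^4}\Big)\big/R .
\end{equation*}
For fixed $Y$, consider the joint state of Alice's variable $X$ and Eve's
modes. Its root fidelity with the state for $Y^\circ$ is
$e^{-c|\Delta|^2/4}e^{-|\Delta|^2/2}$, so the trace distance is at most
$\sqrt{1+c/2}\,|\Delta|$. Averaging proves the lemma, since $c$ and $r$ are
bounded. $\square$

We can now fix the parameters. Let $\varepsilon<3/2$, and suppose that error
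correction discloses $f>1$ times the Shannon minimum. As $T$ varies, $c$ stays
in a compact interval on which $3c^2>4$. By Eq.~(\ref{eq:gap}), one small
$\lambda$ gives $\kappa_B>\kappa_E$ on this whole interval, and also
$\lambda V_Y<1$. From here on $p_B$ and $p_*$ denote the ideal values in
Eq.~(\ref{eq:probs}), and $h$ is the binary entropy. Since
$h(2p_B)=O(D^2e^{-\kappa_BD^2})$, one large $D$ gives $p_B<1/4$ and
\begin{equation}
f\,h(2p_B)\le p_*/4
\label{eq:margin}
\end{equation}
on the interval. Let $\theta>0$ be the minimum there of $p_B$ and $p_*/4$, and
take the least $m$ with $C_0/R\le\theta$. By Eq.~(\ref{eq:r}),
\begin{equation}
m\le C_1/g,
\label{eq:m}
\end{equation}
where $C_1$ depends only on $\varepsilon$ and $f$. In each block Alice now errs
with probability at most $2p_B$, and Eve with probability at least $3p_*/4$. So
$O(1/g)$ pulses buy a fixed advantage, at any distance and for any $f$.

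\textit{Realistic limit and its removal.}---This advantage survives general
attacks and finite data. We call a protocol $\delta$-secure if its composable
correctness and secrecy errors sum to at most $\delta$ for every attack. The
following theorem is proved in the next section.

\textbf{Theorem 1.} \emph{Fix $0<\varepsilon<3/2$ and $f>1$. There are
constants $k=k(\varepsilon,f)>0$ and $C=C(\varepsilon,f,\eta,\upsilon)$ with
the following property. For all $T\le1/2$, $\delta\le1/2$, and}
\begin{equation}
N\ge C\,T^{-2}\ln\frac{1}{\delta T},
\label{eq:N}
\end{equation}
\emph{there is a $\delta$-secure protocol that uses $N$ Gaussian-modulated
coherent states and heterodyne detection. On the honest channel it succeeds with
probability at least $0.99$, and its rate in bits per pulse is}
\begin{equation}
K\ge k\,\frac{\eta T}{1+\upsilon}.
\label{eq:K}
\end{equation}

If Bob's noise is calibrated, then $\varepsilon=\varepsilon_p$ is constant.
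Unlike Eq.~(\ref{eq:standard}), the rate (\ref{eq:K}) then has no distance
limit.

If a part $\varepsilon_b$ is uncalibrated, it must be attributed to Eve, and
$\varepsilon=\varepsilon_r$ is given by Eq.~(\ref{eq:real}). There is key for
$\varepsilon_r<3/2$ by Theorem 1, and none for $\varepsilon_r\ge2$
\cite{Namiki,Mele}. The limiting transmission over all classical
post-processing thus satisfies
\begin{equation}
\frac{\varepsilon_b}{\eta(2-\varepsilon_p)}\le T_{\min}\le
\frac{\varepsilon_b}{\eta(3/2-\varepsilon_p)},
\label{eq:Tmin}
\end{equation}
whenever the right side is positive and below $1/2$. For small $\varepsilon_p$
the two sides differ by 1.25 dB. Take the values of Ref.~\cite{Wang}:
$\eta=0.6$, $\varepsilon_p=0.005$, $\varepsilon_b=5\times10^{-4}$, and
0.2 dB/km. The realistic limit is then between 162 and 169 km, in place of
about 100 km. Entanglement distillation could add less than 7 km.

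We have not optimized $k$, and it is extremely small when $\varepsilon$ is near
$3/2$. At low noise a simpler variant gives an explicit rate. We evaluate it
asymptotically, against the Gaussian collective attack (\ref{eq:eve}) and with
ideal error correction.

Bob publishes only $u=t\hat y$, with $m=\lceil D^2/r^2\rceil$. Then
$\hat u^\dagger Y\to tD$ as $T\to0$. Alice publishes
$A=|\mathrm{Re}\,\hat u^\dagger X|$ and keeps the sign $s$. In the limit,
$s\neq t$ with probability $1/(1+e^{4cAD})$. Even if Eve is told $st$ and
$\mathrm{Im}\,\hat u^\dagger X$, she holds one of two equiprobable pure states
with overlap $e^{-2(A^2+D^2)}$. The key per block \cite{DW} is therefore at
least
\begin{equation*}
1-h\Big(\frac{1}{1+e^{4cAD}}\Big)-h\Big(\frac{1-e^{-2(A^2+D^2)}}{2}\Big).
\end{equation*}
For $\varepsilon=0.005$ and $D=0.2$ we have $c\to20$ and $gm\to16$. The windows
$0.2\le A\le0.3$ and $0.3\le A\le0.4$ have probabilities above 0.23 and 0.16.
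Taking the worse endpoint in each term, they yield more than 0.24 and 0.28 bits.
By continuity, keeping only these windows gives $K\ge0.006\,g$ for all
sufficiently small $T$.

\textit{Limit with finite data and general attacks.}---The full protocol has
three steps. Its tolerance $\tau$ is fixed below.

(i) After transmission, Alice and Bob multiply their data
$x,y\in\mathbb C^N$ by the same public Haar-random unitary.

(ii) They abort if $|x|^2$ or $|y|^2$ exceeds twice its honest mean. They also
disclose half of the pairs $(x_i,y_i)$, and abort unless the empirical
$2\times2$ covariance matrix is within $\tau T$ of the honest one in operator
norm.

(iii) They run the block step on $M=\lfloor N/2m\rfloor$ blocks of the other
pairs. Bob sends a syndrome of $\lceil fMh(2p_B)\rceil$ bits. They compare
hashes of $\lceil\log_2(2/\delta)\rceil$ bits and abort if these differ.
Finally they compress Bob's string to $\ell$ bits by two-universal hashing.

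\emph{Proof of Theorem 1.} The correctness error is at most $\delta/2$. For
large $C$, the honest run succeeds with probability at least 0.99, by chi-square
tail bounds and Shannon's theorem. It remains to prove secrecy. Constants below
may depend on $\varepsilon,f,\eta,\upsilon$, but not on $T,N,\delta$.

We use the entanglement-based picture. Alice heterodynes her half of a two-mode
squeezed vacuum, and $x$ is $\sqrt{\mu/(1+\mu)}$ times the conjugate of her
outcome.

\emph{Gaussian attacks.} Let the shared state be $\sigma^{\otimes N}$, where
$\sigma$ is a centered Gaussian state invariant under opposite phase shifts of
its two modes. Call $\sigma$ good if the covariance matrix of $(x,y)$ is within
$2\tau T$ of the honest one, and bad otherwise.

If $\sigma$ is bad, some unit linear combination of $x$ and $y$ has a variance
that is off by more than $2\tau T$. The honest variance is bounded, so passing
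(ii) requires a relative sampling error of at least a constant times $\tau T$.
By the chi-square tail bound, this has probability at most $2e^{-C_2NT^2}$.

If $\sigma$ is good, its moments $\langle\hat a_A^\dagger\hat a_A\rangle$,
$\langle\hat a_B^\dagger\hat a_B\rangle$, and $\langle\hat a_A\hat a_B\rangle$
are within $O(\tau T)$ of those of the honest state $\sigma_0$. Both states are
two-mode squeezings of a product of thermal states. The squeezing parameter and
the two occupations are Lipschitz functions of the moments on bounded sets. The
trace distance of two thermal states is at most the difference of their
occupations. The state is also Lipschitz in the squeezing parameter, because the
generator has a bounded second moment. So $\|\sigma-\sigma_0\|_1=O(\tau T)$, and
Eq.~(\ref{eq:m}) gives
$\|\sigma^{\otimes m}-\sigma_0^{\otimes m}\|_1=O(\tau)$.

By Uhlmann's theorem, the two blocks have purifications at trace distance
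$O(\sqrt\tau)$. Fix $\tau$ so that this is at most $\theta$. Eve then errs with
probability at least $p_*/2$ per block. Guessing probabilities multiply on
product states, so she guesses Bob's whole string with probability at most
$(1-p_*/2)^M\le2^{-Mp_*/2}$.

\emph{Reduction.} Step (i) is equivalent to rotating the modes before
detection. We may therefore assume that the shared state is invariant under
these rotations, and that Eve holds a purification $\psi$.

The energy test in (ii) is diagonal in the total photon numbers of the two
parties. With $j$ photons in Bob's modes, $|y_0|^2$ has a gamma law of shape
$N+j$. Thus $\E e^{-|y|^2}\le(1+\eta')^{-j}$, where
$\eta'=\eta/(2-\eta+\upsilon)$. The same holds for Alice with
$\eta'=\mu/(1+\mu)$. By Markov's inequality, there is a $J=O(N)$ such that
states with more than $J$ photons pass with probability at most $e^{-N}$. Let
$\psi_J$ be the component of $\psi$ with at most $J$ photons in the modes of
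Alice and Bob.

We now use Leverrier's Gaussian de Finetti theorem \cite{deFinetti}. An
invariant state with at most $J$ photons has a purification in a subspace whose
projector $\Pi_J$ satisfies
\begin{equation*}
(1-e_N)\Pi_J\le\int_{\Lambda\Lambda^\dagger\le\omega}
\proj{\Lambda}^{\otimes N}d\mu_N(\Lambda).
\end{equation*}
Here $\Lambda$ is a complex $2\times2$ matrix, and $\ket{\Lambda}$ purifies a
Gaussian state of the type just considered. The density of $\mu_N$ is at most
$N^4\pi^{-4}\det(1-\Lambda\Lambda^\dagger)^{-4}$. The inequality holds for
$J/(J+N')\le\omega<1$, where $N'=N-5$. The error is
$e_N=2N'^4(1+J/N')^7e^{-N'd}$, where $d$ is the binary relative entropy of
$J/(J+N')$ with respect to $\omega$.

Since $J=O(N)$, a fixed $\omega$ near 1 gives $e_N\le1/2$ for large $N$. Hence,
up to an isometry on Eve's side,
\begin{equation*}
\proj{\psi_J}\le\int\proj{\Lambda}^{\otimes N}d\tilde\mu(\Lambda),
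\end{equation*}
for a measure $\tilde\mu$ of total mass $\mathcal V=O(N^4)$. By Douglas's
factorization lemma \cite{Douglas},
$\psi_J=\int\alpha(\Lambda)\ket{\Lambda}^{\otimes N}d\tilde\mu$ with
$\int|\alpha|^2d\tilde\mu\le1$. Split this integral into
$\psi_{\rm good}+\psi_{\rm bad}$. (Good and bad states are separated similarly
in Ref.~\cite{Nahar}.)

Let $G$ be an isometric dilation of steps (ii) and (iii), without the final
compression, followed by projection onto ``no abort''. The Cauchy-Schwarz
inequality gives
\begin{gather*}
\|G\psi-G\psi_{\rm good}\|\le\varsigma:=e^{-N/2}
+\sqrt{2\mathcal V}\,e^{-C_2NT^2/2},\\
\proj{\psi_{\rm good}}\le\int_{\rm good}\proj{\Lambda}^{\otimes N}d\tilde\mu .
\end{gather*}

\emph{Privacy amplification.} Eve's unnormalized guessing probability is
monotone and subadditive in the state. Aborting can only lower it, and the $L$
syndrome and verification bits raise it by at most a factor $2^L$. For
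$G\psi_{\rm good}$ it is therefore at most $P=\mathcal V\,2^{L-Mp_*/2}$.

The leftover hash lemma \cite{Berta} bounds the secrecy error of a positive
operator $\rho$ with guessing probability $P$ by
$\frac12(2^\ell P\,\mathrm{Tr}\rho)^{1/2}$. For $\varsigma\le1$, the operator
given by $G\psi_{\rm good}$ has trace at most 4. It is within $3\varsigma$ of
the true one in trace norm. The secrecy error is thus at most
\begin{equation*}
3\varsigma+\big(\mathcal V\,2^{\ell+L-Mp_*/2}\big)^{1/2}.
\end{equation*}
For large $C$, Eq.~(\ref{eq:N}) makes the first term at most $\delta/4$. By
Eq.~(\ref{eq:margin}), the second is at most $\delta/4$ for some
$\ell=Mp_*/4-O(\log(N/\delta))$. Equation (\ref{eq:N}) also makes the
logarithmic term smaller than $Mp_*/8$. With Eq.~(\ref{eq:m}) and
$p_*\ge4\theta$, this gives Eq.~(\ref{eq:K}) with $k=\theta/(8C_1)$. $\square$

The factor $T^{-2}$ in Eq.~(\ref{eq:N}) is familiar from the standard estimator
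of the excess noise \cite{Finite}; see also Ref.~\cite{Undetectable} on limits
to detecting attacks. We now show that no source and no post-processing can
avoid it.

\textbf{Theorem 2.} \emph{Let Alice send $N$ modes in arbitrary states,
possibly entangled with her memory. Let Bob measure each mode on arrival by
homodyne or heterodyne detection with parameters $(\eta,\upsilon)$. All choices
may be adaptive and public discussion is unlimited, but no secret is shared in
advance apart from authentication. Suppose that the protocol is
$\delta$-secure, has key length $\ell\ge1$, and succeeds on the honest channel
with probability at least $1/2$. Then}
\begin{equation}
N\ge\frac{1-g^2}{2(1-\varepsilon/2)^2g^2}\,\ln\frac{1}{8\delta}.
\label{eq:converse}
\end{equation}

\emph{Proof.} Let Eve heterodyne each pulse and, on outcome $w$, send
$\ket{\sqrt T w}$. This is the channel with $\varepsilon=2$. Let $P_a$ be the
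probability of no abort under this attack. Given Eve's outcomes and the public
transcript, the two keys are independent. Eve can therefore sample from the
conditional law of Bob's key, and match Alice's key as often as Bob does.
Correctness and secrecy then imply $P_a\le2^{-\ell}P_a+\delta$, so
$P_a\le2\delta$.

Bob's outcome is distributed as $\sqrt{\eta T}$ times the outcome of the ideal
measurement on the channel \emph{input}, plus independent Gaussian noise. The
noise variance is $1+\upsilon+\eta T(\varepsilon/2-1)$ for heterodyne
detection and $1+\upsilon+\eta T(\varepsilon-1)$ for homodyne detection. For
Alice and Bob, the honest and attacked runs differ only in this variance. The
ratio of the two values is $1-\xi$, with $\xi=g(1-\varepsilon/2)$ and
$\xi=g(2-\varepsilon)/(1+g)$, respectively.

Each real noise component contributes relative entropy
$-\frac12[\xi+\ln(1-\xi)]\le\xi^2/(4-4\xi)$. For either detector the
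contribution per pulse is thus at most
$d_0=(1-\varepsilon/2)^2g^2/(1-g^2)$. The chain rule and data processing,
applied to the abort decision, give
$Nd_0\ge\frac12\ln(1/P_a)-\ln2\ge\frac12\ln[1/(8\delta)]$. $\square$

Take $\eta=0.6$, $\upsilon=0.1$, $\varepsilon=0.005$, and $\delta=10^{-10}$.
With $10^8$, $10^{10}$, or $10^{12}$ pulses, no such protocol reaches 162, 212,
or 262 km, respectively, even with perfect calibration. More generally, fix
$\delta<1/8$ and $\varepsilon<3/2$. At 0.2 dB/km, the two theorems give the
largest distance in kilometers as
\begin{equation}
L_{\max}=25\log_{10}N+O(\log\log N).
\end{equation}

\textit{Conclusion.}---We have shown that coherent states and heterodyne
detection tolerate any excess noise below $3/2$ at any loss, with a rate linear
in the transmission and with security against general attacks. The gain comes
from two classical steps. A wide filter raises the noise threshold, and a
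secret rotation of Bob's data amplifies his outcome at a cost of order $1/T$.
Two limits remain. Uncalibrated receiver noise sets a distance that
Eq.~(\ref{eq:Tmin}) fixes to about 6 km, and finite data allow 25 km per decade
of pulses.

Theorem 1 establishes what is possible in principle, and its constants are far
from practical. It covers heterodyne receivers only. It also uses a costly
random rotation, which has recently been shown to be unnecessary for the
standard protocol \cite{NoSym}. We do not know whether classical
post-processing gives key for $3/2\le\varepsilon<2$ at high loss, and we do not
claim that $3/2$ is optimal.

\end{document}
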